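\documentclass[preprint,11pt,sort&compress]{elsarticle}
\usepackage[a4paper,left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,tabularx,enumitem}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ptree}{\mathcal{P}_{\mathrm{tree}}}
\newcommand{\Probe}{\textup{\texttt{Probe}}}
\newcommand{\LinkTest}{\textup{\texttt{LinkTest}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{Optimal Query Bounds for Testing Full Quartet Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full quartet system prescribes a resolved topology for every four of
$n$ taxa. We determine how many quartet queries are needed to
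distinguish systems induced by a phylogenetic tree from systems that are
$\eps$-far from all such systems. We give a one-sided tester with error
$\delta$ that makes $O(\eps^{-1}\log(1/\delta))$ queries in three
rounds. This removes the factor $\log(2/\eps)$ from a bound of Lin and is
optimal: for all $n\geq10$, $\eps\leq10^{-3}$ and $\delta\leq1/3$, the
adaptive query complexity is
$\Theta(\min\{n^4,\eps^{-1}\log(1/\delta)\})$. For non-adaptive testing
with constant error, we improve the upper bound from $O(\eps^{-4})$ to
$O(\eps^{-4/3})$ and prove a matching lower bound for $n\geq1/\eps$,
even with two-sided error. We also show that an $\eps$-far system has an
$\Omega(\eps^2)$ fraction of unresolved quintets, and that this order is
best possible. The main structural tool is that the distance to
tree-likeness equals, up to an absolute factor, the average distance to
a weak order of the comparison tables obtained by fixing two taxa.
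\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An unrooted binary phylogenetic tree splits any four of its leaves into
two pairs, and it can be recovered from these
splits~\cite{CS81,SempleSteel03}. Quartet methods estimate the splits
one at a time and then look for a tree that fits them. Since the
estimates may contradict one another, it is useful to have a cheap way
of recognizing that no tree fits well.

Property testing~\cite{GGR98,Goldreich17} gives this task a precise
form. An algorithm inspects a few of the $\binom n4$ splits. It should
accept when all splits come from one tree, and reject when every tree
contradicts at least an $\eps$ fraction of them. Lin~\cite{Lin26} proved
that $O(\eps^{-1}\log(2/\eps))$ adaptive queries or $O(\eps^{-4})$
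non-adaptive queries suffice, whatever the value of $n$, and that
$\Omega(\eps^{-1})$ queries are necessary.

That paper closes with three quantitative questions. Is the logarithmic
factor in the adaptive bound needed? How many queries does a
non-adaptive tester need? How many sets of five taxa must be
inconsistent in an $\eps$-far system? We answer all three up to constant
factors.

\subsection{The Model and Testing Framework}
\label{subsec:model}

We use the model of~\cite{Lin26}. Let $X$ be a known set of $n\geq4$
\emph{taxa}. A \emph{phylogenetic tree} on $X$ is an unrooted tree whose
leaves are the taxa and whose other vertices have degree~$3$. A four-set
$\{a,b,c,d\}$ has three \emph{topologies}, namely its partitions
$ab\mid cd$, $ac\mid bd$ and $ad\mid bc$ into two pairs. A tree
\emph{displays} $ab\mid cd$ if one of its edges separates $\{a,b\}$ from
$\{c,d\}$. A phylogenetic tree $T$ displays exactly one topology
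$Q_T(Y)$ on each four-set $Y$. The \emph{caterpillar} of a linear order
on $X$ is the tree that displays $ab\mid cd$ whenever $a<b<c<d$.

\begin{defn}[Full quartet systems and tree-likeness]
A \emph{full quartet system} is a function $Q$ that selects a topology
$Q(Y)$ of every $Y\in\binom X4$. It is \emph{tree-like} if $Q=Q_T$ for
some phylogenetic tree $T$. The set of tree-like systems is denoted
by~$\Ptree$.
\end{defn}

\paragraph{Distance and quintets}
Let $\dist(Q,Q')$ be the fraction of four-sets on which $Q$ and $Q'$
differ, and put $\dist(Q,\Ptree)=\min_T\dist(Q,Q_T)$. The system $Q$ is
\emph{$\eps$-far} if $\dist(Q,\Ptree)\geq\eps$. A \emph{quintet} is a
five-set of taxa. It is \emph{unresolved} if the restriction of $Q$ to
it is not tree-like. For $n\geq5$, we write $\eta_5(Q)$ for the fraction
of quintets that are unresolved.

\begin{defn}[Tester]
A \emph{query} reveals $Q(Y)$ for one four-set $Y$. A \emph{tester} with
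distance parameter $\eps$ and error $\delta$ is a randomized algorithm
that accepts each tree-like system, and rejects each $\eps$-far system,
with probability at least $1-\delta$. It is \emph{one-sided} if it never
rejects a tree-like system. It works in $j$ \emph{rounds} if it submits
its queries in $j$ batches, each of which depends only on its coins and
on the answers to earlier batches. A one-round tester is
\emph{non-adaptive}.
\end{defn}

The query bound of a tester is a worst-case bound over inputs and coins.
In running times, a query, the sampling of a taxon and an operation on a
label or counter each cost one unit.

\subsection{Our Contributions}
\label{subsec:contribution}

Our main result is a tester whose query complexity is optimal in both
$\eps$ and $\delta$. Its analysis also settles the other two questions.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{An optimal adaptive tester.}
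Theorem~\ref{thm:adaptive} and Corollary~\ref{cor:amplify} give a
one-sided three-round tester with query complexity and running time
\[
O\bigl(\eps^{-1}\log(1/\delta)\bigr).
\]
This matches the lower bound that Lin proved for large $n$. We extend
that lower bound to all $n\geq10$, which determines the adaptive
complexity as $\Theta(\min\{n^4,\eps^{-1}\log(1/\delta)\})$ for
$\eps\leq10^{-3}$ and $\delta\leq1/3$ (Corollary~\ref{cor:tight}).

\item \emph{The non-adaptive complexity.}
The same tester can be run non-adaptively with
$O(\eps^{-4/3}\log(1/\delta))$ queries
(Corollary~\ref{cor:nonadaptive}). Every non-adaptive tester with error
$1/3$, one-sided or not, needs $\Omega(\eps^{-4/3})$ queries when
$n\geq1/\eps$ (Theorem~\ref{thm:nonadaptive-lb}). Adaptivity therefore
saves a polynomial factor.

\item \emph{The density of unresolved quintets.}
Every $\eps$-far system satisfies $\eta_5(Q)=\Omega(\eps^2)$, and some
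satisfy $\eta_5(Q)=O(\eps^2)$ (Theorem~\ref{thm:quintets}).

\item \emph{A reduction from trees to weak orders.}
Once two taxa are fixed, a quartet query compares two further taxa by
their positions along the path between the fixed ones.
Theorem~\ref{thm:links} shows that $\dist(Q,\Ptree)$ is within a factor
$54$ of the average distance of these comparison tables from weak
orders. As a result, our tester never has to build a phylogenetic tree.
\end{enumerate}

\paragraph{Remark}
Our constants are absolute but large, and we have not optimized them.
The gain over the explicit bound of~\cite{Lin26} is asymptotic.
Table~\ref{tab:comparison} summarizes the results.

\begin{table}[ht]
\caption{Query bounds for testing tree-likeness with error $1/3$, for
small $\eps$ and large $n$. The upper bounds are attained by one-sided
testers. Boldface marks the results proved here.}
\label{tab:comparison}
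\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{.32\textwidth}p{.22\textwidth}p{.2\textwidth}X@{}}
\toprule
Result & Model & Upper bound & Lower bound\\
\midrule
Lin~\cite{Lin26} & Adaptive & $O(\eps^{-1}\log(2/\eps))$
 & $\Omega(\eps^{-1})$\\
\textbf{Theorems~\ref{thm:adaptive} and~\ref{thm:adaptive-lb}}
 & Adaptive & $O(\eps^{-1})$ & $\Omega(\eps^{-1})$\\
Chang--Lin--Rossmanith~\cite{CLR11} & Non-adaptive & $O(n^3/\eps)$ & \\
Lin~\cite{Lin26} & Non-adaptive & $O(\eps^{-4})$ & $\Omega(\eps^{-1})$\\
\textbf{Corollary~\ref{cor:nonadaptive} and
 Theorem~\ref{thm:nonadaptive-lb}}
 & Non-adaptive & $O(\eps^{-4/3})$ & $\Omega(\eps^{-4/3})$\\
\textbf{Theorem~\ref{thm:quintets}} & Random quintet test
 & $O(\eps^{-2})$ & $\Omega(\eps^{-2})$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}
\label{subsec:related}

\paragraph{Testing full quartet systems}
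A full system is tree-like exactly when it has no unresolved
quintet~\cite{CS81,BD86}. Chang, Lin and Rossmanith~\cite{CLR11} based
the first tester on a local characterization of this kind.
Lin~\cite{Lin26} removed the dependence on $n$ by learning a tree on
$O(1/\eps)$ sampled taxa and checking it against random quartets. The
logarithm in that bound is the cost of inserting each sampled taxon by
binary search, as in~\cite{EZK18}. Since learning a tree on $k$ taxa
takes $\Omega(k\log k)$ queries, a faster insertion procedure cannot
remove it.

\paragraph{Pivoting and tournaments}
We rely on several ideas from pivot algorithms. Ailon, Charikar and
Newman~\cite{ACN08} analyzed quicksort on inconsistent comparisons by
charging its errors to inconsistent triples. Van Zuylen and
Williamson~\cite{vZW09} chose pivots by an averaging argument, which we
adapt in Lemma~\ref{lem:repair}. Three-way pivoting for orders with ties
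appears in Gionis et al.~\cite{GMPU06}, and Ailon and Mohri~\cite{AM10}
showed that quicksort stays fast on non-transitive inputs. Fox and
Sudakov~\cite{FS08} proved that a tournament that is $\eps$-far from
transitive has an $\Omega(\eps^2)$ fraction of directed triangles, and
that this is tight. Theorem~\ref{thm:quintets} is the counterpart of
their result for quartets.

\paragraph{The exponent $4/3$ in other testing problems}
Goldreich and Ron~\cite{GR11} showed that being a disjoint union of
cliques is testable with $\widetilde O(\eps^{-1})$ adaptive queries but
needs $\Omega(\eps^{-4/3})$ non-adaptive ones. For ultrametric distance
matrices, Bao, Kannan and Waingarten~\cite{BKW25} proved a non-adaptive
$\Omega(\eps^{-4/3})$ lower bound, and Kolbe and Pandey~\cite{KP26} gave
a matching tester. The latter paper contains a completion lemma for
ultrametrics that is similar in spirit to our Lemma~\ref{lem:repair}.
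In these works queries and distance concern pairs of points. Our
non-adaptive lower bound borrows their idea of confining violations to
groups of about $\eps n$ points, and uses a reflection argument to
handle two-sided error.

\paragraph{Organization}
Section~\ref{sec:prelim} introduces comparison tables and links.
Section~\ref{sec:tester} presents and analyzes the tester.
Section~\ref{sec:lb} proves the lower bounds, and
Section~\ref{sec:quintets} treats unresolved quintets.
Section~\ref{sec:conclusion} lists the questions that remain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every system on four taxa is tree-like, so our proofs assume $n\geq5$.

\begin{defn}[Comparison tables and weak orders]
A \emph{comparison table} on a finite set $V$ is a function
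$L:V^2\to\{-1,0,1\}$ with $L(y,x)=-L(x,y)$. We write $x\prec y$ if
$L(x,y)=-1$. If $L(x,y)=0$, we write $x\sim y$ and call $x$ and $y$
\emph{tied}. The table is a \emph{weak order} if
$L(x,y)=\sgn(f(x)-f(y))$ for some $f:V\to\mathbb R$. A three-set is
\emph{inconsistent} if the restriction of $L$ to it is not a weak order.
We denote by $\Delta(L)$ the least fraction of the pairs in $\binom V2$
on which $L$ differs from a weak order.
\end{defn}

A table is a weak order if and only if it has no inconsistent three-set,
because both conditions say that the total relation $L(x,y)\leq0$ is
transitive.

\begin{defn}[Links]
For distinct taxa $r,p$, the \emph{link} $L_{r,p}$ of $Q$ is the
comparison table on $X\setminus\{r,p\}$ given, for $x\neq y$, by
\[
x\prec y\iff Q(\{r,p,x,y\})=px\mid yr,\qquad
x\sim y\iff Q(\{r,p,x,y\})=xy\mid pr.
\]
We let $\lambda(Q)$ be the average of $\Delta(L_{r,p})$ over all ordered
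pairs $(r,p)$ of distinct taxa.
\end{defn}

Reading an entry of a link takes at most one quartet query. Note that
$L_{p,r}=-L_{r,p}$, so these two links have the same distance from weak
orders and the same inconsistent three-sets.

\begin{lem}[Basic properties]
\label{lem:basic}
\leavevmode
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item Every link of a tree-like system is a weak order.
\item If $\{x,y,z\}$ is inconsistent in $L_{r,p}$, then no tree agrees
with $Q$ on all of $\{r,p,x,y\}$, $\{r,p,x,z\}$ and $\{r,p,y,z\}$. In
particular, $\{r,p,x,y,z\}$ is unresolved.
\item In any table $L$, at most a $3\Delta(L)$ fraction of the
three-sets are inconsistent.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $f(x)$ be the distance from $p$ to the vertex of the
$p$--$r$ path that is nearest to $x$. If $f(x)<f(y)$, an edge of this
path separates $\{p,x\}$ from $\{y,r\}$. If $f(x)=f(y)$, the third edge
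at the common nearest vertex separates $\{x,y\}$ from $\{p,r\}$. Hence
$L_{r,p}(x,y)=\sgn(f(x)-f(y))$. Part (b) follows from (a). For (c), fix
a weak order closest to $L$. Every inconsistent three-set contains a
pair on which the two tables differ, and a uniform three-set contains
$3\Delta(L)$ such pairs in expectation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Explicit Tester with Linear Dependence on the Inverse Distance}
\label{sec:tester}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The tester looks for an inconsistent three-set in randomly chosen links.
Its basic step, a \emph{probe} at level $k$, draws about $4^k$ taxa,
sorts them coarsely in one link, and compares those that end up
together. This probe is aimed at errors confined to groups of about
$8^{-k}n$ taxa. There may be $8^k$ such groups, but $4^k$ samples
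already have a good chance of placing three taxa in one of them. We show
that $O(8^{-k}/\eps)$ probes at level $k$ are enough and that each costs
$O(7^k)$ queries in expectation. The total is then a geometric series.
Using fewer repetitions for more expensive trials follows Levin's
economical work investment strategy~\cite[Sect.~8.2]{Goldreich17}.

\begin{thm}[Optimal adaptive tester]
\label{thm:adaptive}
There is an absolute constant $c$ such that, for all $n\geq4$ and
$0<\eps<1$, tree-likeness has a one-sided tester with error $1/3$ that
makes at most $c/\eps$ quartet queries. The tester works in three rounds
and runs in time $O(1/\eps)$.
\end{thm}

We first describe the tester. We then relate the distance of $Q$ to the
distances of its links, and the distance of a link to the rejection
probabilities of the probes.

\subsection{Random pivoting and the probe}
\label{subsec:pivoting}

Let $L$ be an arbitrary comparison table on a set $V$ of size $N\geq3$.
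The \emph{mass} of $D\subseteq V$ is $\mu(D)=|D|/N$. A \emph{pivot}
$z\in D$ splits $D$ into
\[
D^-=\{x\in D:x\prec z\},\qquad D^0=\{x\in D:x\sim z\},\qquad
D^+=\{x\in D:z\prec x\}.
\]
Let $z_1,z_2,\ldots$ be independent uniform elements of $V$. We define
families $\mathcal C_t$ of disjoint sets, starting from
$\mathcal C_0=\{V\}$. If $z_t$ lies in a member $D$ of
$\mathcal C_{t-1}$, we split $D$ with pivot $z_t$. The family
$\mathcal C_t$ is obtained by replacing $D$ with the nonempty sets among
$D^-$ and $D^+$, called the \emph{children} of $D$. The set $D^0$, which
contains $z_t$, is \emph{retired}. If $z_t$ lies in no member of
$\mathcal C_{t-1}$, then $\mathcal C_t=\mathcal C_{t-1}$.

A \emph{cell} is a set that belongs to some $\mathcal C_t$. With
probability one, all elements are eventually retired. Conditional on the
history up to the creation of a cell $D$, the later terms of the
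sequence are still independent and uniform. In particular, the pivot
that splits $D$ is uniform in $D$.

\begin{lem}[Cells shrink on every input]
\label{lem:shrink}
\leavevmode
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item If the pivot is uniform in $D$, then
$\E[\mu(D^-)^2+\mu(D^+)^2]\leq\frac23\mu(D)^2$.
\item For every $t\geq0$, the quantity
$\kappa_t=\E\sum_{D\in\mathcal C_t}\mu(D)^2$ is at most $3/(t+3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $x,y,z$ independently and uniformly from $D$. The event that
$x\prec z$ and $y\prec z$, and the two events obtained by giving the
role of $z$ to $x$ or to $y$, are disjoint and equally likely. Thus
$\E\mu(D^-)^2\leq\mu(D)^2/3$. The same holds for $D^+$, which
proves~(a).

Given $\mathcal C_t$, a member $D$ is split at the next step with
probability $\mu(D)$. Since the masses sum to at most one, the
Cauchy--Schwarz inequality gives $\sum\mu(D)^3\geq(\sum\mu(D)^2)^2$. By
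(a) and Jensen's inequality,
\[
\kappa_{t+1}\leq\kappa_t-\frac13\,\E\sum_{D\in\mathcal C_t}\mu(D)^3
\leq\kappa_t-\frac{\kappa_t^2}3.
\]
The map $\kappa\mapsto\kappa-\kappa^2/3$ is increasing on $[0,1]$ and
sends $3/(t+3)$ to $3(t+2)/(t+3)^2\leq3/(t+4)$. As $\kappa_0=1$,
part (b) follows by induction.
\end{proof}

\paragraph{\texorpdfstring{Procedure $\Probe(L,k)$}{Procedure Probe}}
For an integer $k\geq0$, put $s=4^k$ and $t=3^k-1$.
\begin{enumerate}[leftmargin=*,label=\arabic*.]
\item Draw $z_1,\ldots,z_t$ and $3s$ \emph{test points} from $V$, all
independently and uniformly.
\item Form \emph{groups} of test points that lie in the same member of
$\mathcal C_t$. Discard the test points that lie in no member.
\item Read $L$ on all pairs within each group. Reject if the restriction
of $L$ to some group is not a weak order, and accept otherwise.
\end{enumerate}
Let $\rho_k(L)$ be the probability that $\Probe(L,k)$ rejects.

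\begin{lem}[Cost of a probe]
\label{lem:cost}
For every table $L$, the procedure $\Probe(L,k)$ can be carried out in
three rounds with at most $30\cdot7^k$ comparisons in expectation. Its
running time is linear in the number of samples and comparisons.
\end{lem}

\begin{proof}
There are $t+3s\leq4s$ samples. Put $j=\lfloor\sqrt t\rfloor$. In the
first round, compare every sample with $z_1,\ldots,z_j$. This takes at
most $4s\sqrt t$ comparisons and reveals how $\mathcal C_j$ distributes
the samples.

The samples other than $z_1,\ldots,z_j$ are independent of
$\mathcal C_j$, so any two of them share a member of $\mathcal C_j$ with
probability $\kappa_j$. In the second round, compare each of
$z_{j+1},\ldots,z_t$ with those of these samples that share its member
of $\mathcal C_j$. By Lemma~\ref{lem:shrink}(b), the expected cost is at
most $4st\kappa_j\leq12s\sqrt t$. Every later cell is contained in a
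member of $\mathcal C_j$, so the answers suffice to follow the samples
up to time $t$ and to form the groups.

The third round performs Step~3, at an expected cost of at most
$\binom{3s}2\kappa_t\leq14s^2/3^k$. The expected total is at most
$16(4\sqrt3)^k+14(16/3)^k\leq30\cdot7^k$.

For the running time, keep a list of the samples in each current cell.
Splitting a list uses one comparison for each of its entries. To check a
group, compute $f(x)=\sum_yL(x,y)$, where $y$ runs over the group. The
table is a weak order on the group exactly when
$L(x,y)=\sgn(f(x)-f(y))$ for all its pairs.
\end{proof}

\subsection{The tester}

\paragraph{\texorpdfstring{Algorithm $\LinkTest(Q,\eps)$}{Algorithm LinkTest}}
Put $K=10^5$, and let $J$ be the integer with
\begin{equation}
\label{eq:J}
K/\eps\leq8^J<8K/\eps.
\end{equation}
\begin{enumerate}[leftmargin=*,label=\arabic*.]
\item For each $k=0,\ldots,J$, prepare $3\cdot8^{J-k}$ independent
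trials. A trial chooses a uniform ordered pair $(r,p)$ of distinct taxa
and runs $\Probe(L_{r,p},k)$.
\item Run all trials in parallel, in the three rounds of
Lemma~\ref{lem:cost}. If the total number of comparisons is about to
exceed $4320\cdot8^J$, stop and accept.
\item Reject if some trial rejects, and accept otherwise.
\end{enumerate}
We write $\rho_k(Q)=\E_{r,p}\,\rho_k(L_{r,p})$ for the rejection
probability of one trial at level $k$.

\subsection{From weak orders to a tree}

\begin{thm}[Links determine the distance]
\label{thm:links}
Every full quartet system on at least five taxa satisfies
\[
\lambda(Q)\leq\dist(Q,\Ptree)\leq54\,\lambda(Q).
\]
\end{thm}

To prove the upper bound, we assemble a tree from the weak orders
closest to the links. Fix a taxon $r$. The \emph{triplet} of a three-set
$\{x,y,w\}\subseteq X\setminus\{r\}$ is $xy\mid w$ if
$Q(\{x,y,w,r\})=xy\mid wr$. A \emph{cluster} of a rooted binary tree is
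the set of leaves below one of its vertices. The rooted tree displays
$xy\mid w$ if some cluster contains $x$ and $y$ but not $w$. In that
case, the unrooted tree obtained by attaching $r$ to the root displays
$xy\mid wr$.

For each $p\neq r$, let $W_p$ be a weak order closest to $L_{r,p}$, with
relations $\prec_p$ and $\sim_p$. Call a three-set
$A\subseteq X\setminus\{r\}$ \emph{marked} if, for some $p\in A$, the
tables $W_p$ and $L_{r,p}$ differ on the pair $A\setminus\{p\}$. For
every labeling $\{p,x,y\}$ of an unmarked three-set,
\begin{equation}
\label{eq:unmarked}
x\prec_py\iff\text{its triplet is }px\mid y,\qquad
x\sim_py\iff\text{its triplet is }xy\mid p.
\end{equation}

A taxon $p\notin A\cup\{r\}$ \emph{decides} the three-set $A$ if the
members of $A$ are not all tied in $W_p$. Then $A$ has either one or two
maximal members in $W_p$. Hence there is a labeling $A=\{x,y,w\}$,
unique up to exchanging $x$ and $y$, with
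\[
\text{(I)}\quad x\prec_pw\text{ and }y\prec_pw,
\qquad\text{or}\qquad
\text{(II)}\quad w\prec_px\sim_py.
\]
In both cases we say that $p$ \emph{predicts} $xy\mid w$.

\begin{lem}[Charging a wrong prediction]
\label{lem:charge}
Suppose that $p$ decides an unmarked three-set $A$ and that its
prediction is not the triplet of $A$. Then, for some $v\in A$, the
three-set $A_v=(A\cup\{p\})\setminus\{v\}$ is marked and is decided
by~$v$.
\end{lem}

\begin{proof}
Suppose otherwise, so that for each $v\in A$ either $A_v$ is unmarked or
all its members are tied in $W_v$. Let the prediction be $xy\mid w$. We
use~\eqref{eq:unmarked} throughout.

The triplet of $A$ is not $xy\mid w$, so $x\not\sim_wy$. Hence
$A_w=\{p,x,y\}$ is unmarked. If $A_x$ and $A_y$ were both marked, then
$y\sim_xw$ and $x\sim_yw$, and the triplet of $A$ would be both
$yw\mid x$ and $xw\mid y$. By the symmetry between $x$ and $y$, we may
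therefore assume that $A_x=\{p,y,w\}$ is unmarked.

In case (I), the relation $y\prec_pw$ gives the triplet $py\mid w$, and
hence $p\sim_wy$ and $p\prec_yw$. The last relation shows that $y$
decides $A_y=\{p,x,w\}$, so $A_y$ is unmarked. Now $x\prec_pw$ gives
$px\mid w$, and hence $p\sim_wx$. Since $W_w$ is a weak order,
$x\sim_wy$, a contradiction.

In case (II), the relation $x\sim_py$ gives $xy\mid p$, and hence
$x\prec_yp$. The relation $w\prec_py$ gives $pw\mid y$, and hence
$p\sim_yw$. Since $W_y$ is a weak order, $x\prec_yw$. Thus the triplet
of $A$ is $xy\mid w$, again a contradiction.
\end{proof}

It matters that $A_v$ is decided as well as marked. In the recursion
below, a decided three-set is broken up and cannot be charged again.
This keeps the bound independent of the depth of the tree.

\begin{lem}[Building a rooted tree]
\label{lem:repair}
Let $C\subseteq X\setminus\{r\}$ be nonempty, and let $M(C)$ be the
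number of its marked three-subsets. Some rooted binary tree with leaf
set $C$ displays the triplets of all but at most $3M(C)$ of the unmarked
three-subsets of $C$.
\end{lem}

\begin{proof}
We use induction on $|C|$, the case $|C|=1$ being trivial. For $p\in C$,
consider the three-subsets of $C\setminus\{p\}$ that $p$ decides. Let
$g(p)$ count those that are unmarked and wrongly predicted, and let
$h(p)$ count those that are marked. Group the terms of $\sum_pg(p)$ and
$\sum_ph(p)$ according to the four-set formed by $p$ and the three-set.
By Lemma~\ref{lem:charge}, a four-set that contributes to the first sum
contributes at least one to the second. It then has a marked
three-subset, so it contributes at most three to the first. Therefore
$\sum_pg(p)\leq3\sum_ph(p)$, and we can choose $p$ with
$g(p)\leq3h(p)$.

Let $C_1\prec_p\cdots\prec_pC_\ell$ be the classes of tied elements of
$C\setminus\{p\}$ in $W_p$, and let $T_i$ be the tree on $C_i$ given by
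induction. Start with the single leaf $p$. For $i=1,\ldots,\ell$, join
the current tree and $T_i$ under a new root. The resulting tree $T$ has
each $C_i$ and each $\{p\}\cup C_1\cup\cdots\cup C_i$ as a cluster.

By~\eqref{eq:unmarked}, the tree $T$ displays the triplet of every
unmarked three-set containing $p$. On a three-set decided by $p$, it
displays the prediction. Every other three-set lies in one $C_i$, where
$T$ agrees with $T_i$. The number of unmarked three-sets on which $T$ is
wrong is thus at most
\[
g(p)+3\sum_iM(C_i)\leq3\Bigl(h(p)+\sum_iM(C_i)\Bigr)\leq3M(C),
\]
because a three-set decided by $p$ lies in no $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $T$ be a tree closest to $Q$. The links of $Q_T$ are weak orders. On
average over $(r,p)$, they differ from the links of $Q$ on a
$\dist(Q,Q_T)$ fraction of the pairs. This proves the first inequality.

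For the second, let $\lambda_r$ be the average of $\Delta(L_{r,p})$ over
$p\neq r$. With $r$ fixed, the number of marked three-sets is at most
\[
\sum_{p\neq r}\Delta(L_{r,p})\binom{n-2}2=3\lambda_r\binom{n-1}3.
\]
Apply Lemma~\ref{lem:repair} to $X\setminus\{r\}$ and attach $r$ to the
root, obtaining a phylogenetic tree $T_r$. Even if all marked three-sets
count as errors, $T_r$ disagrees with $Q$ on at most a $12\lambda_r$
fraction of the four-sets containing $r$.

For a four-set $Y$ not containing $r$, call $(r,Y)$ \emph{exceptional}
if $Y$ is the only four-subset of $Y\cup\{r\}$ on which $T_r$ and $Q$
disagree. Let $\theta_r$ be the fraction of such $Y$ among the
four-subsets of $X\setminus\{r\}$. A union bound over the four
three-subsets of $Y$ shows that $T_r$ disagrees with $Q$ on at most a
$48\lambda_r+\theta_r$ fraction of the four-sets avoiding $r$.
Consequently,
\begin{equation}
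\label{eq:anchor}
\dist(Q,\Ptree)\leq48\lambda_r+\theta_r\qquad\text{for every }r\in X.
\end{equation}

Let $(r,Y)$ be exceptional. The five-leaf tree that $T_r$ induces on
$Y\cup\{r\}$ has two disjoint pairs of leaves with a common neighbor.
Let $\{a,b\}$ be such a pair avoiding $r$, and write $Y=\{a,b,x,y\}$.
Then $T_r$ displays $ab\mid xr$, $ab\mid yr$ and $ab\mid xy$, while $Q$
contains only the first two. In the link $L_{a,b}$ we thus have
$x\sim r$, $y\sim r$ and $x\not\sim y$, so $\{x,y,r\}$ is inconsistent.
The pair $\{a,b\}$ and this three-set determine $(r,Y)$, since $r$ is
the only member tied with both others. By Lemma~\ref{lem:basic}(c), the
number of exceptional pairs is at most
\[
3\lambda(Q)\binom n2\binom{n-2}3=30\lambda(Q)\binom n5.
\]
There are $5\binom n5$ pairs $(r,Y)$ in all, so the average of
$\theta_r$ is at most $6\lambda(Q)$. Averaging~\eqref{eq:anchor} over
$r$ completes the proof.
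\end{proof}

\subsection{Pivoting errors at each scale}

We return to an arbitrary table $L$ and the pivoting process of
Sect.~\ref{subsec:pivoting}, now run until every element is retired. For
$D\subseteq V$, put
\[
\beta(D)=N^{-3}\,\bigl|\{(x,y,z)\in D^3:\{x,y,z\}
\text{ is an inconsistent three-set}\}\bigr|.
\]
Let $\mathcal F_k$ be the family of inclusion-maximal cells among those
of mass at most $8^{-k}$. Its members are disjoint, and whether a cell
belongs to $\mathcal F_k$ is known when the cell is created. Define
\[
B_k=\E\sum_{F\in\mathcal F_k}\beta(F).
\]

\begin{lem}[Distance in terms of scales]
\label{lem:scales}
Every table satisfies $\Delta(L)\leq168\sum_{k\geq0}8^kB_k$.
\end{lem}

\begin{proof}
The process defines a weak order $W$. Its classes are the retired sets,
and within each cell $D$ it places $D^-$ before $D^0$ and $D^0$ before
$D^+$. Let $x\neq y$, let $D$ be the smallest cell containing both, and
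let $z$ be its pivot. The two elements are not both in $D^-$ and not
both in $D^+$, so
\[
W(x,y)=\sgn\bigl(L(x,z)-L(y,z)\bigr).
\]
For the same reason, the right side equals $L(x,y)$ if $z\in\{x,y\}$ or
if $L$ is a weak order on $\{x,y,z\}$. Hence $W(x,y)\neq L(x,y)$ implies
that $\{x,y,z\}$ is an inconsistent three-subset of $D$. For a uniform
pivot $z\in D$, the expected number of ordered pairs in $D$ that form an
inconsistent three-set with $z$ is $N^2\beta(D)/\mu(D)$. Dividing by
$N(N-1)\geq\frac23N^2$ gives
\begin{equation}
\label{eq:cells}
\Delta(L)\leq\frac32\,\E\sum_{\text{cells }D}\frac{\beta(D)}{\mu(D)}.
\end{equation}

Say that a cell has \emph{scale} $k$ if its mass lies in
$(8^{-k-1},8^{-k}]$. Such a cell is a descendant, at some depth
$i\geq0$, of a unique $F\in\mathcal F_k$. Condition on the history up to
the creation of a member $F$ of $\mathcal F_k$. The descendants of $F$
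at depth $i$ are disjoint subsets of $F$, so their $\beta$-values sum to
at most $\beta(F)$. By Lemma~\ref{lem:shrink}(a), the sum of their
squared masses has expectation at most $(2/3)^i64^{-k}$. By Markov's
inequality, the probability that at least one of them has scale $k$ is
at most $\min\{1,64(2/3)^i\}$. Moreover,
\[
\sum_{i\geq0}\min\{1,64(2/3)^i\}\leq11+192(2/3)^{11}<14.
\]
The cells of scale $k$ inside $F$ therefore contribute at most
$14\cdot8^{k+1}\beta(F)$ in expectation to the sum in~\eqref{eq:cells}.
Summing over $F$ and $k$ proves the lemma, as
$\frac32\cdot14\cdot8=168$.
\end{proof}

\subsection{The second-moment argument}

A probe at level $k$ generally has too few pivots to construct
$\mathcal F_k$. It does not need to. It is enough that three test points
in one member of $\mathcal F_k$ are likely to stay in the same group.

\begin{lem}[Detection at one scale]
\label{lem:detect}
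Every table satisfies $\rho_k(L)\geq\frac3{32}\,64^kB_k$ for all
$k\geq0$.
\end{lem}

\begin{proof}
Put $\alpha=8^{-k}$. The parameters $s=4^k$ and $t=3^k-1$ satisfy
\[
t\alpha\leq\tfrac14,\qquad s\alpha\leq1,\qquad s^3\alpha^2=1.
\]
Extend the samples $z_1,\ldots,z_t$ of the probe to an infinite
independent sequence, independently of the test points, and define
$\mathcal F_k$ from this sequence. Call $F\in\mathcal F_k$ \emph{intact}
if it is split after time $t$. An intact cell either belongs to
$\mathcal C_t$ or is created after time $t$. In both cases it is
contained in a member of $\mathcal C_t$. Conditional on the history up
to its creation, a member $F$ of $\mathcal F_k$ is intact with
probability at least $1-t\mu(F)\geq3/4$. Hence
\begin{equation}
\label{eq:intact}
b:=\sum_{F\in\mathcal F_k\text{ intact}}\beta(F)
\qquad\text{satisfies}\qquad\E\,b\geq\tfrac34B_k.
\end{equation}
We also always have $b\leq\sum_{F\in\mathcal F_k}\mu(F)^3\leq\alpha^2$.

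Now condition on the infinite sequence, and suppose that $b>0$. Arrange
the test points in three lists of length $s$. A \emph{selection}
consists of one position from each list. It \emph{succeeds} if its three
test points form an inconsistent three-subset of one intact member of
$\mathcal F_k$. The probe rejects whenever some selection succeeds. The
number $Z$ of successful selections has mean $s^3b$.

Condition further on the test points of one successful selection, and
let $F$ be the member of $\mathcal F_k$ containing them. At most
$\binom3js^j$ selections differ from this one in exactly $j$ positions.
For $j=1,2$, such a selection can succeed only if its $j$ new test
points lie in $F$, which has probability at most $\alpha^j$. For $j=3$,
it succeeds with probability $b\leq\alpha^2$. It follows that
\[
\E Z^2\leq\bigl(1+3s\alpha+3s^2\alpha^2+s^3\alpha^2\bigr)\,\E Z
\leq8\,\E Z.
\]
By the Cauchy--Schwarz inequality,
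$\Pr[Z>0]\geq(\E Z)^2/\E Z^2\geq64^kb/8$. This bound is trivial when
$b=0$. Averaging over the sequence and using~\eqref{eq:intact} proves
the lemma.
\end{proof}

\subsection{Correctness, query complexity, and amplification}

The preceding estimates combine into one inequality, from which all our
upper bounds follow.

\begin{lem}[Total rejection probability]
\label{lem:total}
If $Q$ is $\eps$-far and $J$ is given by~\eqref{eq:J}, then
\[
\sum_{k=0}^J8^{J-k}\rho_k(Q)\geq\frac67.
\]
\end{lem}

\begin{proof}
Lemmas~\ref{lem:scales} and~\ref{lem:detect} give
$\Delta(L)\leq1792\sum_{k\geq0}8^{-k}\rho_k(L)$ for every table $L$.
Average this over the links of $Q$ and apply Theorem~\ref{thm:links}.
Since $54\cdot1792<K$, we obtain
\[
8^{-J}\leq\frac\eps K\leq\sum_{k\geq0}8^{-k}\rho_k(Q)
\leq\sum_{k=0}^J8^{-k}\rho_k(Q)+\frac{8^{-J}}7.
\]
Multiplying by $8^J$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
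If $Q$ is tree-like, all its links are weak orders by
Lemma~\ref{lem:basic}(a). No trial rejects, and $\LinkTest$ accepts.

Let $Q$ be $\eps$-far, and first ignore the stopping rule of Step~2. The
trials are independent, so by Lemma~\ref{lem:total} they all accept with
probability at most
\[
\exp\Bigl(-3\sum_{k=0}^J8^{J-k}\rho_k(Q)\Bigr)\leq e^{-18/7}<\frac16.
\]
By Lemma~\ref{lem:cost}, the expected total number of comparisons is at
most
\[
\sum_{k=0}^J3\cdot8^{J-k}\cdot30\cdot7^k\leq720\cdot8^J.
\]
By Markov's inequality, the stopping rule applies with probability at
most $1/6$. The tester thus accepts $Q$ with probability at most $1/3$.

On every input the tester uses three rounds and at most
$4320\cdot8^J<34560K/\eps$ queries. It draws
$O(\sum_k8^{J-k}4^k)=O(8^J)$ samples, so Lemma~\ref{lem:cost} also
bounds its running time by $O(1/\eps)$.
\end{proof}

\begin{cor}[Arbitrary confidence]
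\label{cor:amplify}
For $0<\eps<1$ and $0<\delta\leq1/3$, there is a one-sided three-round
tester with error $\delta$ whose query complexity and running time are
$O(\eps^{-1}\log(1/\delta))$.
\end{cor}

\begin{proof}
Run $\lceil\log_3(1/\delta)\rceil$ independent copies of $\LinkTest$ in
parallel, and reject if any copy rejects.
\end{proof}

\begin{cor}[Non-adaptive tester]
\label{cor:nonadaptive}
For $0<\eps<1$ and $0<\delta\leq1/3$, there is a one-sided non-adaptive
tester with error $\delta$ that makes $O(\eps^{-4/3}\log(1/\delta))$
queries.
\end{cor}

\begin{proof}
The pair $(r,p)$ and the samples of a trial do not depend on any answer.
A trial at level $k$ has at most $4\cdot4^k$ samples, so at most
$8\cdot16^k$ queries reveal $L_{r,p}$ on all their pairs. Make these
queries in advance for every trial, and then run $\LinkTest$ on the
answers. The number of queries is at most
\[
\sum_{k=0}^J3\cdot8^{J-k}\cdot8\cdot16^k\leq48\cdot16^J
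\leq48\,(8K/\eps)^{4/3}.
\]
The error is reduced as in Corollary~\ref{cor:amplify}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching Lower Bounds and the Role of Adaptivity}
\label{sec:lb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both lower bounds in this section allow two-sided error. The first shows
that Corollary~\ref{cor:amplify} is optimal until its bound reaches the
size of the input. The second shows that the exponent in
Corollary~\ref{cor:nonadaptive} cannot be lowered.

\subsection{An adaptive lower bound that is uniform in the number of taxa}

Lin~\cite[Sect.~6.1]{Lin26} obtains $\Omega(\eps^{-1}\log(1/\delta))$,
for $n$ large in terms of $\eps$ and $\delta$, by coupling a tree with a
random perturbation of it. We use the same coupling with a perturbation
that is always far, so that no union bound over trees is needed.

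\begin{thm}[Adaptive lower bound]
\label{thm:adaptive-lb}
Let $n\geq10$, $0<\eps\leq10^{-3}$ and $0<\delta\leq1/3$. If a tester
with error $\delta$ makes at most $q$ queries, then
\[
q\geq\min\Bigl\{\frac{\lfloor n/5\rfloor^4}4,\;
\frac{\ln(1/\delta)}{808\,\eps}\Bigr\}.
\]
\end{thm}

\begin{proof}
Put $g=\lfloor n/5\rfloor$ and $G=g^4\geq16$. Fix a linear order on $X$,
let $T$ be its caterpillar, and let $X_1<\cdots<X_5$ be disjoint
intervals of $g$ taxa each. For
$S\subseteq X_1\times X_2\times X_3\times X_4$, obtain $Q_S$ from $Q_T$
by replacing $ab\mid cd$ with $ac\mid bd$ for every $(a,b,c,d)\in S$.

Let $(a,b,c,d)\in S$ and $e\in X_5$. In the link $L_{a,b}$ of $Q_S$, we
have $c\sim e$, $d\sim e$ and $c\not\sim d$. By
Lemma~\ref{lem:basic}(b), every tree disagrees with $Q_S$ on a
four-subset of $\{a,b,c,d,e\}$. There are $g|S|$ such quintets, and a
four-set lies in at most $g$ of them. Every tree therefore disagrees
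with $Q_S$ on at least $|S|$ four-sets.

Let $m=\lceil\eps\binom n4\rceil$. Since $n\leq7g$, we have
$\binom n4\leq101G$, and so
\[
m\leq\max\{1,202\,\eps G\}\leq G/4.
\]
Choose $S$ uniformly among the sets of size $m$. Then $Q_S$ is always
$\eps$-far. We may assume $q\leq G/4$. For fixed coins, the set $S$
avoids all queries made on the input $Q_T$ with probability at least
\[
\prod_{i=0}^{m-1}\Bigl(1-\frac q{G-i}\Bigr)
\geq\Bigl(1-\frac{4q}{3G}\Bigr)^m\geq\exp(-2qm/G),
\]
where we used $1-x\geq\exp(-3x/2)$ for $0\leq x\leq1/3$. In that event,
the executions on $Q_T$ and on $Q_S$ coincide. Averaging over the coins
that accept $Q_T$ gives $\delta\geq(1-\delta)\exp(-2qm/G)$. As
$1-\delta\geq\sqrt\delta$, it follows that
$q\geq\frac G{4m}\ln(1/\delta)$. The upper bound on $m$ and the
inequality $\ln(1/\delta)\geq1$ finish the proof.
\end{proof}

\begin{cor}[Tight adaptive complexity]
\label{cor:tight}
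For $n\geq10$, $0<\eps\leq10^{-3}$ and $0<\delta\leq1/3$, the query
complexity of testing tree-likeness, with one-sided or two-sided error,
is
\[
\Theta\bigl(\min\{n^4,\eps^{-1}\log(1/\delta)\}\bigr),
\]
with absolute implied constants.
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:adaptive-lb}. For the upper bound,
either apply Corollary~\ref{cor:amplify} or read the whole input.
\end{proof}

\subsection{A non-adaptive lower bound}
\label{subsec:nonadaptive-lb}

\begin{thm}[Non-adaptive lower bound]
\label{thm:nonadaptive-lb}
Let $0<\eps\leq2^{-19}$ and $n\geq1/\eps$. Every non-adaptive tester
with error $1/3$ makes $\Omega(\eps^{-4/3})$ queries, with an absolute
implied constant.
\end{thm}

The hard input is a random caterpillar in which nearby taxa compare the
wrong way round. Give the taxa independent uniform positions
$u_x\in[0,1]$, and fix $0<\sigma\leq1/8$. A pair $\{x,y\}$ is
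\emph{close} if $|u_x-u_y|\leq\sigma$. Let $\tau_0(u)$ be the tournament
on $X$ with $x\to y$ when $u_x<u_y$. Let $\tau_\sigma(u)$ be obtained
from it by reversing all close pairs.

A tournament $\tau$ defines a full quartet system $Q^\tau$ as follows.
If $\tau$ is transitive on a four-set $Y$, list $Y$ as $y_1,\ldots,y_4$
with $y_i\to y_j$ for $i<j$, and put $Q^\tau(Y)=y_1y_2\mid y_3y_4$.
Otherwise, let $Q^\tau(Y)$ be a default topology that depends only on
$Y$. Write $Q_0$ and $Q_\sigma$ for the random systems defined by
$\tau_0(u)$ and $\tau_\sigma(u)$. The system $Q_0$ is displayed by a
caterpillar.

\begin{lem}[The perturbed system is far]
\label{lem:far}
If $n\geq2000/\sigma$, then $\dist(Q_\sigma,\Ptree)\geq2^{-16}\sigma$
with probability at least $9/10$.
\end{lem}

\begin{proof}
Choose $\lfloor1/(4\sigma)\rfloor\geq1/(8\sigma)$ disjoint half-open
\emph{windows} of length $2\sigma$ in $[1/4,3/4]$. In a window with left
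endpoint $o$, consider the intervals
\[
I_1=o+[0,\tfrac14\sigma),\qquad I_2=o+[\tfrac34\sigma,\sigma),\qquad
I_3=o+[\tfrac32\sigma,\tfrac74\sigma).
\]
If $x_i$ has its position in $I_i$, then $\{x_1,x_2\}$ and $\{x_2,x_3\}$
are close and $\{x_1,x_3\}$ is not. Thus $x_1\to x_3\to x_2\to x_1$ in
$\tau_\sigma(u)$.

Call a window \emph{rich} if each of its three intervals contains at
least $\sigma n/8$ taxa. By Chebyshev's inequality, a window fails to be
rich with probability at most $48/(\sigma n)$. By Markov's inequality,
at least half of the windows are rich, except with probability
$96/(\sigma n)$. By Chebyshev's inequality again, both $[0,1/8)$ and
$(7/8,1]$ contain at least $n/16$ taxa, except with probability
$64/n\leq8/(\sigma n)$. These two failure probabilities sum to less than
$1/10$. Assume that neither failure occurs.

Let $u_p<1/8$ and $u_r>7/8$. If $x$ and $y$ have positions in
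$[1/4,3/4]$ and $x\to y$, then $p,x,y,r$ is a transitive ordering, so
$x\prec y$ in $L_{r,p}$. In a rich window, choose
$g=\lceil\sigma n/8\rceil$ taxa from each of the three intervals. They
form $g^3$ inconsistent three-sets, and a pair lies in at most $g$ of
these. Any weak order therefore differs from $L_{r,p}$ on at least $g^2$
pairs in that window. Hence
\[
\Delta(L_{r,p})\geq\frac1{16\sigma}\cdot\frac{\sigma^2n^2}{64}
\cdot\frac2{n^2}=2^{-9}\sigma.
\]
Such pairs $\{r,p\}$ make up at least a $2^{-7}$ fraction of all pairs.
Thus $\lambda(Q_\sigma)\geq2^{-16}\sigma$, and
Theorem~\ref{thm:links} gives the claim.
\end{proof}

A two-sided tester may reject on statistical evidence, without seeing a
contradiction. We therefore compare the full distributions of the
answers. The idea is to explain each reversed pair by reflecting one of
its positions in the other.

\begin{lem}[Reflection]
\label{lem:reflect}
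Let $H$ be a graph on $X$ with $M$ edges. The orientations that
$\tau_0(u)$ and $\tau_\sigma(u)$ induce on $H$ have total variation
distance at most $50M^{3/2}\sigma^2$.
\end{lem}

\begin{proof}
Let the \emph{owner} of an edge be its endpoint of smaller degree, with
ties broken in a fixed way. A vertex that owns $j$ edges has $j$
neighbors of degree at least $j$, so $j\leq\sqrt{2M}$. Call $u$
\emph{good} if its coordinates are distinct and every close edge
$\{x,y\}$ of $H$ with owner $y$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $\sigma\leq u_x\leq1-\sigma$, and
\item $|u_w-u_x|>4\sigma$ for every neighbor $w\neq x$ of $y$.
\end{enumerate}
A given edge is close and violates (i) with probability at most
$4\sigma^2$. It is close and violates (ii) for a given $w$ with
probability at most $2\sigma\cdot8\sigma$. The edge and $w$ can be
chosen in at most $\sum_y\sqrt{2M}\deg(y)=(2M)^{3/2}$ ways. Therefore
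\begin{equation}
\label{eq:good}
\Pr[u\text{ is not good}]\leq4M\sigma^2+16(2M)^{3/2}\sigma^2
\leq50M^{3/2}\sigma^2.
\end{equation}

Let $u$ be good. By (ii), the owner of a close edge lies in no other
close edge. Define $u'=\Phi(u)$ by putting $u'_y=2u_x-u_y$ for every
close edge $\{x,y\}$ with owner $y$, and leaving the other coordinates
unchanged. The endpoint $x$ of such an edge does not move, since it
cannot own a close edge. Each coordinate moves by at most $2\sigma$, and
$u'\in[0,1]^X$ by (i).

Every close edge stays close, and the order of its endpoints is
reversed. Consider an edge $\{y,w\}$ that is not close and has an
endpoint $y$ that moves, say by reflection in $u_x$. Both $u_y$ and
$u'_y$ are within $\sigma$ of $u_x$. By (ii), the positions $u_w$ and
$u'_w$ lie on the same side of $u_x$, at distance more than $2\sigma$
from it. So this edge does not become close, and its endpoints keep
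their order. We conclude that $u$ and $\Phi(u)$ have the same close
edges, and that $\tau_0(\Phi(u))$ and $\tau_\sigma(u)$ agree on $H$.

Partition the good vectors according to their sets of close edges. On
each part, $\Phi$ is the restriction of a linear involution and so
preserves volume. Different parts have disjoint images, because $\Phi$
preserves the set of close edges. For every set $\mathcal A$ of
orientations of $H$, it follows that
\[
\Pr[u\text{ is good and }\tau_\sigma(u)|_H\in\mathcal A]
\leq\Pr[\tau_0(u)|_H\in\mathcal A].
\]
Together with~\eqref{eq:good}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive-lb}]
Put $\sigma=2^{16}\eps$, so that $\sigma\leq1/8$ and
$n\geq2000/\sigma$. A tester with $q$ queries accepts $Q_0$ with
probability at least $2/3$. By Lemma~\ref{lem:far}, it accepts
$Q_\sigma$ with probability at most $1/3+1/10$. The difference exceeds
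$1/5$, and we can fix the coins so that it still does.

The queries are now fixed. Let $H$ consist of all pairs contained in a
queried four-set. This graph has at most $6q$ edges, and its orientation
determines every answer. Lemma~\ref{lem:reflect} gives
$50(6q)^{3/2}\sigma^2\geq1/5$, and hence
$q\geq\frac16(250\sigma^2)^{-2/3}=\Omega(\eps^{-4/3})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Density of Unresolved Quintets}
\label{sec:quintets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A probe rejects only when it meets an unresolved quintet, so
Lemma~\ref{lem:total} forces many such quintets to exist. The perturbed
caterpillar shows that the resulting bound has the right order.

\begin{thm}[Tight quintet density]
\label{thm:quintets}
\leavevmode
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item For $n\geq5$ and $0<\eps<1$, every $\eps$-far system satisfies
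$\eta_5(Q)\geq\eps^2/(384K^2)$.
\item For $0<\eps\leq2^{-19}$ and $n\geq1/\eps$, some $\eps$-far system
satisfies $\eta_5(Q)\leq2^{40}\eps^2$.
\end{enumerate}
\end{thm}

\begin{proof}
If a trial rejects, then three of its test points are distinct and form
an unresolved quintet with $r$ and $p$, by Lemma~\ref{lem:basic}(b).
Conditional on being distinct, any three given test points form a
uniform quintet with $r$ and $p$. Hence
\[
\rho_k(Q)\leq\binom{3\cdot4^k}3\eta_5(Q)\leq\frac92\,64^k\eta_5(Q).
\]
Lemma~\ref{lem:total} now gives
\[
\frac67\leq\frac92\,\eta_5(Q)\sum_{k=0}^J8^{J+k}
\leq\frac{36}7\,64^J\eta_5(Q).
\]
Since $64^J<64K^2/\eps^2$, part (a) follows.

For (b), consider $Q_\sigma$ with $\sigma=2^{16}\eps$. If
$\tau_\sigma(u)$ is transitive on a quintet, then a caterpillar displays
the restriction of $Q_\sigma$ to it. An unresolved quintet thus contains
a directed triangle. A directed triangle has at least two close pairs.
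Indeed, if a three-set has exactly one close pair, that pair is
consecutive in the order of the three positions, and reversing it
preserves transitivity. A given three-set has two close pairs with
probability at most $3(2\sigma)^2$, and a quintet has ten three-subsets.
Therefore $\E\,\eta_5(Q_\sigma)\leq120\sigma^2$. By Markov's inequality
and Lemma~\ref{lem:far}, with probability at least $2/5$ the system
$Q_\sigma$ is $\eps$-far and has
$\eta_5(Q_\sigma)\leq240\sigma^2\leq2^{40}\eps^2$.
\end{proof}

\paragraph{Remark}
The random quintet test samples independent uniform quintets and rejects
when one is unresolved. By Theorem~\ref{thm:quintets}, it needs
$\Theta(\eps^{-2})$ samples in the worst case to achieve error $1/3$.
The non-adaptive tester of Corollary~\ref{cor:nonadaptive} does better
because many of the quintets it examines share their quartets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
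\section{Concluding Remarks and Future Work}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For error $1/3$, small $\eps$ and $n\geq1/\eps$, testing tree-likeness
takes $\Theta(\eps^{-1})$ adaptive queries and $\Theta(\eps^{-4/3})$
non-adaptive queries, and the random quintet test takes
$\Theta(\eps^{-2})$. All three upper bounds come from
Lemma~\ref{lem:total}.

The adaptive complexity is determined jointly in $n$, $\eps$ and
$\delta$. For non-adaptive testers we have not determined the optimal
dependence on $\delta$, nor the complexity when $n$ is much smaller than
$1/\eps$. Three rounds suffice for $O(1/\eps)$ queries and one round
does not, which leaves the case of two rounds open. Finally,
Theorem~\ref{thm:links} bounds the distance in both directions. It may
therefore be useful for tolerant testing, another direction proposed
in~\cite{Lin26}.

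\end{document}
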